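\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Products of general forms]{Products of general forms and the extreme points of Gram spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be general forms of degree $d$ in $n$ variables. Boij and Conca asked for the Hilbert function of the algebra that they generate, and found a case with $d=2$ in which the products $f_if_j$ span a space smaller than expected. We prove that this never happens for $d\geq4$: for all $n$ and $r$, the products are linearly independent or span all forms of degree $2d$. The same holds for $d=3$, except possibly when $4\leq n\leq7$, and for all but finitely many irreducible representations of any complex semisimple group. As a consequence, in the same range of $n$ and $d$, Pataki's upper bound for the rank of an extreme point of a Gram spectrahedron is attained on an open set of real forms.
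\end{abstract}

\maketitle

\section{Introduction}

A recurring question in commutative algebra is whether general forms satisfy only the relations that are forced on them. For the ideal that they generate, the expected answer is Fr\"oberg's conjecture \cite{F}. It is known, for instance, in three variables \cite{A}, and for forms of equal degree in the first non-trivial degree \cite{HL}; see \cite{BDL} for the next degree. Boij and Conca \cite{BC} raised the corresponding question for the subalgebra that they generate. This paper concerns its first non-trivial degree.

Let $S=\C[x_1,\dots,x_n]$ with $n\geq2$, fix $d\geq1$, and put
\[
N=\dim S_d=\binom{n+d-1}{d},\qquad M=\dim S_{2d}=\binom{n+2d-1}{2d}.
\]
For a subspace $U\subseteq S_d$ of dimension $r$, let $U^2\subseteq S_{2d}$ be the span of the products of two elements of $U$. Then
\begin{equation}\label{Bound}
\dim U^2\leq\min\left\{\binom{r+1}{2},\,M\right\}.
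\end{equation}

\begin{problem}[cf.\ \cite{BC}]\label{Prob1}
Does equality hold in \eqref{Bound} for a general $U$?
\end{problem}

In geometric terms, the problem asks whether a general projection of a Veronese variety to $\PP^{r-1}$ lies on the expected number of quadrics. For $n=2$ it is part of the maximal rank theorem for general rational curves \cite{Hi,BE1}. Projections of Veronese surfaces are studied in \cite{BE2}. The answer is not always positive: it is shown in \cite{BC} that equality fails for eight quadrics in four variables.

The same problem arises in real algebraic geometry. The \emph{Gram spectrahedron} $\Gram(f)$ of a real form $f$ of degree $2d$ is the set of positive semidefinite real symmetric tensors in $S_d\otimes S_d$ that multiply to $f$. It parametrizes the ways of writing $f$ as a sum of squares, up to orthogonal equivalence; see \cite{CPSV}. By Pataki's inequality \cite{Pa}, the rank $r$ of an extreme point satisfies
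\begin{equation}\label{Pataki}
\binom{r+1}{2}\leq M.
\end{equation}
Scheiderer \cite{Sch} proved that this bound is attained for sufficiently general positive binary forms. A main step of his proof is the construction of binary forms whose pairwise products are linearly independent.

We prove the following results.

\begin{thm}\label{ThmForms}
Assume that $d\geq4$, or that $d=3$ and $n\notin\{4,5,6,7\}$. For every $1\leq r\leq N$, a general subspace $U\subseteq S_d$ of dimension $r$ satisfies
\[
\dim U^2=\min\left\{\binom{r+1}{2},\,\binom{n+2d-1}{2d}\right\}.
\]
\end{thm}

\begin{thm}\label{ThmGram}
Let $n$ and $d$ be as in Theorem \ref{ThmForms}, with $n\geq3$. For every integer $r\geq 2M/N$ satisfying \eqref{Pataki}, there is a non-empty Euclidean open set of real forms $f$ of degree $2d$ such that $\Gram(f)$ has an extreme point of rank $r$. This applies, in particular, to the largest integer $r$ satisfying \eqref{Pataki}.
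\end{thm}

The proof takes place in a more general setting. By a \emph{product} we mean a surjective linear map $\mu:\Sym^2V\to A$ between finite-dimensional vector spaces. We again write $N=\dim V$, $M=\dim A$ and $U^2=\mu(\Sym^2U)$. We consider two properties of a product.
\begin{description}
\item[Maximal rank in dimension $r$] equality holds in \eqref{Bound} for a general subspace $U\subseteq V$ of dimension $r$.
\item[Growth] every subspace $J\subseteq V$ satisfies $\displaystyle \frac{\dim J^2}{M}\geq\Big(\frac{\dim J}{N}\Big)^2$.
\end{description}
The first property is an exact statement about general subspaces, while the second is a rough statement about all subspaces. They are linked as follows. If $U^2\neq A$, then $U$ is totally isotropic for a bilinear form coming from $A^*$. If $U$ is general and also satisfies a quadratic relation, then this bilinear form is degenerate and moves in a large family of forms of the same rank. Its radical $J$ must then have a very small square, which {\bf Growth} rules out. Our main technical result is the following.

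\begin{thm}\label{mainthm}
Let $\mu:\Sym^2V\to A$ be a product.
\begin{enumerate}
\item If $\mu$ satisfies {\bf Growth}, then it satisfies {\bf Maximal rank} in every dimension $r$, except possibly when
\begin{equation}\label{window}
N<2r+1<\frac{8M}{N}.
\end{equation}
In particular, there are no exceptions if $8M\leq N^2$.
\item Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$ of a connected complex semisimple group. The Cartan product $\Sym^2V_\lambda\to V_{2\lambda}$ satisfies {\bf Growth}.
\end{enumerate}
\end{thm}

Multiplication of forms is a Cartan product for $\mathrm{SL}_n$, and the inequality $8M\leq N^2$ holds in all cases of Theorem \ref{ThmForms} with $n\geq4$, apart from $n=d=4$. That case needs one further estimate. For $n\leq3$ we include short proofs for completeness, without any claim of novelty.

Two parts of Problem \ref{Prob1} are not decided here: quadrics in $n\geq4$ variables, where exceptions do occur, and the finitely many cases with $d=3$ and $4\leq n\leq7$. For these we obtain equality in \eqref{Bound} only outside the interval \eqref{window}. Also, Theorem \ref{ThmGram} makes no assertion about ranks smaller than $2M/N$.

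\subsection*{Structure of the paper}
Section \ref{prelim} contains two standard dimension counts. In Section \ref{reduction} we show that a failure of {\bf Maximal rank} produces a subspace with a small square, and we prove the first part of Theorem \ref{mainthm}. In Section \ref{growth} we prove the second part and apply it to homogeneous varieties. Section \ref{examples} gives examples of failure inside the interval \eqref{window}. Theorems \ref{ThmForms} and \ref{ThmGram} are proved in Sections \ref{forms} and \ref{gram}.

\subsection*{Notation}
The ground field is $\C$, although Sections \ref{prelim} and \ref{reduction} are valid over any algebraically closed field of characteristic different from $2$. Given a product $\mu$, we write $vw$ for the image in $A$ of the product of $v,w\in V$. For $F\in A^*$, we denote by $B_F$ the symmetric bilinear form $B_F(v,w)=F(vw)$ on $V$, and by $J_F$ its radical. The \emph{rank} of $F$ is the rank of $B_F$, that is, the codimension of $J_F$. Since $\mu$ is surjective, the rank is positive when $F\neq0$.

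\section{Preliminaries}\label{prelim}

Fix a product $\mu:\Sym^2V\to A$. The function $U\mapsto\dim U^2$ is lower semicontinuous on each Grassmannian of $V$. Thus {\bf Maximal rank} holds in dimension $r$ as soon as the map $\Sym^2U\to A$ is injective or surjective for one subspace $U$ of that dimension.

The first lemma is the usual description of the tangent space to a determinantal locus. For catalecticant matrices, see \cite[Chapter 3]{IK}.

\begin{lemma}\label{tangent}
Let $Z\subseteq A^*$ be an irreducible closed subvariety whose points have rank at most $\rho$, and let $F\in Z$ have rank $\rho$. Then $\dim Z\leq M-\dim J_F^2$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_N$ of $V$ such that $e_{\rho+1},\dots,e_N$ span $J_F$. The matrix of $B_F$ has an invertible $\rho\times\rho$ block $D$ in the upper left corner, and is zero elsewhere. Let $p,q>\rho$ and $F'\in A^*$. The minor of $B_{F+\varepsilon F'}$ with rows $1,\dots,\rho,p$ and columns $1,\dots,\rho,q$ is congruent to $\varepsilon\det(D)F'(e_pe_q)$ modulo $\varepsilon^2$. All these minors vanish on $Z$. Hence every tangent vector to $Z$ at $F$ annihilates $J_F^2$.
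\end{proof}

\begin{lemma}\label{isotropic}
Let $F\in A^*$ have rank $\rho$. Consider the set of tuples in $V^r$ whose images in $V/J_F$ span a totally isotropic subspace of dimension $t$. If this set is non-empty, then $t\leq r$, $2t\leq\rho$, and its dimension is
\[
rN-(r-t)(\rho-t)-\binom{t+1}{2}.
\]
\end{lemma}

\begin{proof}
The form induced on $V/J_F$ is non-degenerate. Therefore $2t\leq\rho$, and the variety of totally isotropic $t$-dimensional subspaces has dimension $t(\rho-t)-\binom{t+1}{2}$. The $r$-tuples spanning a given subspace form a variety of dimension $rt$, and each of them has an affine space of lifts to $V^r$ of dimension $r(N-\rho)$. The sum of these three numbers is the one in the statement.
\end{proof}

\section{Reduction to a subspace with a small square}\label{reduction}

In this section we fix a product $\mu$ and an integer $1\leq r\leq N$, and we put
\[
b=2r+1,\qquad T=\binom{r+1}{2}=\frac{b^2-1}{8}.
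\]
Let $\kappa$ and $c$ be the dimensions of the kernel and of the cokernel of $\Sym^2U\to A$ for a general $U$ of dimension $r$. Thus
\begin{equation}\label{index}
T-\kappa=M-c,
\end{equation}
and {\bf Maximal rank} fails in dimension $r$ exactly when $\kappa\geq1$ and $c\geq1$.

\begin{prop}\label{small}
Suppose that $\kappa\geq1$ and $c\geq1$. Then there is a non-zero subspace $J\subseteq V$ of codimension $\rho$, with $1\leq\rho\leq b-3$, such that
\begin{equation}\label{small1}
\dim J^2\leq\frac{(b-\rho)^2-1}{8}-\kappa.
\end{equation}
Equivalently,
\begin{equation}\label{small2}
M-\dim J^2\geq c+\frac{\rho(2b-\rho)}{8}.
\end{equation}
\end{prop}

\begin{proof}
The two inequalities are equivalent by \eqref{index}.

Let $\Omega\subseteq V^r$ be the dense open set of linearly independent tuples whose span $U$ satisfies $\dim U^2=M-c$. The set
\[
Y=\big\{(f_1,\dots,f_r,F)\in\Omega\times A^*\ :\ F(f_if_j)=0\text{ for all }i,j\big\}
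\]
is a vector bundle of rank $c$ over $\Omega$. It is therefore irreducible of dimension $rN+c$. On a dense open subset $Y'\subseteq Y$, the rank of $F$ has a constant value $\rho$, and the span of the images of the $f_i$ in $V/J_F$ has a constant dimension $t$. This span is totally isotropic. Since $c\geq1$, we have $\rho\geq1$.

Let $Z$ be the closure of the image of $Y'$ in $A^*$. Lemma \ref{isotropic} bounds the dimension of every fibre of $Y'\to Z$, and gives
\[
\dim Z\geq c+(r-t)(\rho-t)+\binom{t+1}{2}.
\]
Choose a point $(f_1,\dots,f_r,F)$ of $Y'$. Let $U$ be the span of the $f_i$, and let $J=J_F$. By Lemma \ref{tangent} and \eqref{index},
\[
\dim J^2\leq\binom{r+1}{2}-\binom{t+1}{2}-(r-t)(\rho-t)-\kappa.
\]
Put $u=r-t=\dim(U\cap J)$ and $\sigma=\rho-2t\geq0$. Since $\binom{r+1}{2}-\binom{t+1}{2}=\binom{u+1}{2}+ut$, the last inequality becomes
\begin{equation}\label{usigma}
\dim J^2\leq\binom{u+1}{2}-u\sigma-\kappa.
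\end{equation}
As $\kappa\geq1$, this forces $u\geq1$ and $\sigma\leq u$. In particular $J\neq0$, and the integer $b-\rho=2u+1-\sigma$ is positive. Moreover,
\[
(2u+1-\sigma)^2-1-8\left(\binom{u+1}{2}-u\sigma\right)=\sigma(4u-2+\sigma)\geq0,
\]
so \eqref{usigma} implies \eqref{small1}. Finally, \eqref{small1} gives $(b-\rho)^2\geq 8\kappa+1\geq9$, hence $b-\rho\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (1)]
Suppose that {\bf Growth} holds and that $\kappa,c\geq1$. Let $J$ and $\rho$ be as in Proposition \ref{small}. If \eqref{window} does not hold, then we are in one of the following two cases.

\smallskip
\noindent{\bf Case 1:} $b\leq N$. Put $E=((b-\rho)^2-1)/8$, so that $0<E<T$. We claim that
\begin{equation}\label{ratio}
\dim J^2<\frac{ME}{T}.
\end{equation}
If $M\geq T$, this follows from $\dim J^2\leq E-\kappa$. If $M<T$, then by \eqref{index}
\[
\dim J^2\leq E-\kappa=M-(T-E)-c<M-\frac MT(T-E)=\frac{ME}{T}.
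\]
This proves the claim. Since $0<b-\rho<b\leq N$, we deduce from \eqref{ratio} that
\[
\frac{\dim J^2}{M}<\frac{(b-\rho)^2-1}{b^2-1}\leq\Big(1-\frac\rho b\Big)^2\leq\Big(1-\frac\rho N\Big)^2=\Big(\frac{\dim J}{N}\Big)^2,
\]
which contradicts {\bf Growth}.

\smallskip
\noindent{\bf Case 2:} $b>N$ and $b\geq8M/N$. Using {\bf Growth} and then these two inequalities, we obtain
\[
M-\dim J^2\leq\frac{M\rho(2N-\rho)}{N^2}\leq\frac{b\rho(2N-\rho)}{8N}
=\frac\rho8\Big(2b-\frac{b\rho}{N}\Big)\leq\frac{\rho(2b-\rho)}{8}.
\]
This contradicts \eqref{small2}, because $c\geq1$.
\end{proof}

\section{Growth for Cartan products}\label{growth}

The proof of {\bf Growth} uses the resolution of the identity by the orbit of a highest weight vector. This is a standard tool in the theory of coherent states \cite{Pe}.

\begin{proof}[Proof of Theorem \ref{mainthm} (2)]
Let $K$ be a maximal compact subgroup, with Haar probability measure $dk$. Fix a $K$-invariant Hermitian inner product on $V=V_\lambda$ and a highest weight vector $v$ of norm one. We identify $A=V_{2\lambda}$ with the subrepresentation of $V\otimes V$ generated by $v\otimes v$. Up to a non-zero scalar, the Cartan product of $w$ and $w'$ is $\Pi(w\otimes w')$, where $\Pi$ is the orthogonal projection onto $A$.

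For $k\in K$, let $Q_k$ be the orthogonal projection of $V$ onto the line spanned by $kv$. Then $Q_k\otimes Q_k$ is the orthogonal projection onto the line spanned by $kv\otimes kv\in A$. Both $V$ and $A$ are irreducible under $K$. By Schur's lemma and a comparison of traces,
\begin{equation}\label{schur}
\mathrm{Id}_V=N\int_KQ_k\,dk,\qquad \Pi=M\int_KQ_k\otimes Q_k\,dk.
\end{equation}

Let $J\subseteq V$ be a subspace, let $P$ be the orthogonal projection onto $J$, and put $p(k)=\tr(PQ_k)=\|Pkv\|^2$. The operator $\Pi(P\otimes P)\Pi$ is Hermitian, its eigenvalues lie in $[0,1]$, and its image is contained in $\Pi(J\otimes J)=J^2$. Hence its trace is at most $\dim J^2$. By \eqref{schur} and the Cauchy--Schwarz inequality,
\[
\dim J^2\geq\tr\big((P\otimes P)\Pi\big)=M\int_Kp(k)^2\,dk\geq M\Big(\int_Kp(k)\,dk\Big)^2=M\Big(\frac{\dim J}{N}\Big)^2.\qedhere
\]
\end{proof}

By the Borel--Weil theorem, the multiplication of sections of an ample line bundle on a rational homogeneous variety is a Cartan product. We obtain the following maximal rank statement for general projections.

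\begin{corollary}\label{homogeneous}
Let $G$ be a simply connected complex semisimple group, and let $L$ be an ample line bundle on a projective homogeneous variety $X$ of $G$. Write $H^0(X,L)=V_\lambda$. Assume that one of the following holds:
\begin{enumerate}
\item some coefficient of $\lambda$ in the basis of fundamental weights is at least $15$;
\item at least eight of these coefficients are non-zero;
\item $X$ is the Grassmannian of $k$-planes in $\C^{k+l}$ in its Pl\"ucker embedding, and $k,l\geq15$.
\end{enumerate}
Then $\Sym^2U\to H^0(X,L^{\otimes 2})$ is injective or surjective for a general subspace $U\subseteq H^0(X,L)$ of any dimension.
\end{corollary}

\begin{proof}
By Theorem \ref{mainthm}, it suffices to show that $M/N^2\leq1/8$. Let $\delta$ be half the sum of the positive roots, and put $x_\alpha=\langle\lambda,\alpha^\vee\rangle/\langle\delta,\alpha^\vee\rangle$. Weyl's dimension formula gives
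\[
\frac M{N^2}=\prod_{\alpha>0}\frac{1+2x_\alpha}{(1+x_\alpha)^2}.
\]
Each factor is at most $1$ and is a decreasing function of $x_\alpha\geq0$. For the simple roots, the $x_\alpha$ are the coefficients of $\lambda$. Thus the product is at most $31/256$ in case (1), and at most $(3/4)^8$ in case (2). In case (3) it equals
\[
\prod_{i=1}^k\prod_{j=1}^l\frac{(i+j-1)(i+j+1)}{(i+j)^2}=\frac{k+l+1}{(k+1)(l+1)}=1-\frac{k}{k+1}\cdot\frac{l}{l+1}\leq\frac{31}{256}.\qedhere
\]
\end{proof}

For a fixed group, condition (1) excludes only finitely many weights. Condition (2) holds for every Segre--Veronese variety with at least eight factors.

\section{Examples of failure of maximal rank}\label{examples}

The following examples show that Cartan products can fail {\bf Maximal rank} in the interval \eqref{window}. The first is due to Boij and Conca \cite{BC}.

\begin{example}
Let $n=4$, $d=2$ and $r=8$, so that $N=10$, $M=35$ and $T=36$. A general $U$ is the annihilator of a general pencil of quadrics in the dual variables, and such a pencil can be diagonalized. Thus, in suitable coordinates, $U$ contains the six square-free monomials. The identities
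\[
(x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)=(x_1x_4)(x_2x_3)
\]
give two independent relations, whence $\dim U^2\leq34$.
\end{example}

\begin{example}
Consider the Segre variety $\PP^1\times\PP^{m-1}$. Here $V=\C^2\otimes\C^m$ and $M=3\binom{m+1}{2}$. Let $U\subseteq V$ have codimension $k$, where $1\leq k\leq(m-2)/2$. Then $U$ contains $\C^2\otimes W$ for some subspace $W\subseteq\C^m$ of dimension $m-2k$. The corresponding $2\times2$ minors give $\binom{m-2k}{2}\geq1$ independent relations. Therefore
\[
\dim U^2\leq\binom{2m-k+1}{2}-\binom{m-2k}{2}=M-3\binom{k+1}{2},
\]
and $\Sym^2U\to A$ is neither injective nor surjective.
\end{example}

\section{Products of general forms}\label{forms}

We return to $V=S_d$ and $A=S_{2d}$. This product satisfies {\bf Growth} by Theorem \ref{mainthm} (2). We first treat the cases of Theorem \ref{ThmForms} that are not covered by the inequality $8M\leq N^2$.

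\begin{lemma}\label{binary}
If $n=2$, then {\bf Maximal rank} holds for all $d$ and $r$.
\end{lemma}

\begin{proof}
Here $N=d+1$ and $M=2N-1$. Suppose that the property fails in dimension $r$; then $r\leq d$. Let $J$ and $\rho$ be as in Proposition \ref{small}, and put $j=\dim J\geq1$. The elements of $J$ have $j$ distinct leading monomials, and these have at least $2j-1$ distinct pairwise products. Hence $\dim J^2\geq2j-1$, that is, $M-\dim J^2\leq2\rho$. By \eqref{small2} we get $2b-\rho<16$. Since $\rho\leq b-3$ and $b$ is odd, it follows that $b\leq11$, so $r\leq5$.

Inequality \eqref{small1} gives $16j\leq(b-\rho)^2-1\leq99$, so $j\leq6$. If $N\geq b-3$, then $b-\rho\leq j+3$, and we obtain $j^2-10j+8\geq0$. This is false for $1\leq j\leq6$.

Therefore $N\leq b-4$, that is, $r\leq d\leq2r-4$. The pair $(r,d)$ is then $(4,4)$, $(5,5)$ or $(5,6)$. Let $U$ be spanned by the monomials $x_1^ix_2^{d-i}$, where $i$ runs through
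\[
\{0,1,3,4\},\qqu\{0,1,3,4,5\},\qquad\{0,1,3,5,6\},
\]
respectively. In each case $U^2=S_{2d}$, a contradiction.
\end{proof}

\begin{lemma}\label{ternary}
If $n=3$, then {\bf Maximal rank} holds for all $d$ and $r$.
\end{lemma}

\begin{proof}
Let $H_d\subseteq S_d$ be the space of harmonic forms. It has dimension $2d+1$, so $\dim\Sym^2H_d=\binom{2d+2}{2}=M$. It is enough to show that $H_d^2=S_{2d}$. Indeed, $\Sym^2U\to S_{2d}$ is then injective for every $U\subseteq H_d$ and surjective for every $U\supseteq H_d$.

Put $q=x_1^2+x_2^2+x_3^2$. The summands of $S_{2d}=\bigoplus_{i=0}^dq^iH_{2d-2i}$ are pairwise non-isomorphic irreducible representations of $\mathrm{SO}_3$, and $H_d^2$ is a subrepresentation. We therefore need only an element of $H_d^2$ with a non-zero component in each summand. For every $m$, the space $H_m$ contains a form whose restriction to the unit sphere is the Legendre polynomial $P_m(x_3)$. By Adams's formula \cite{Ad},
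\[
P_d^2=\sum_{i=0}^d\frac{a_{d-i}^2\,a_i}{a_{2d-i}}\cdot\frac{4d-4i+1}{4d-2i+1}\,P_{2d-2i},\qquad\text{where } a_m=2^{-m}\binom{2m}{m}.
\]
All the coefficients are positive, as required.
\end{proof}

\begin{lemma}\label{quartic}
If $n=d=4$, then {\bf Maximal rank} holds for all $r$.
\end{lemma}

\begin{proof}
We have $N=35$ and $M=165$, and the only integer satisfying \eqref{window} is $r=18$. Suppose that the property fails in this dimension. Then $b=37$ and $T=171$, and \eqref{index} gives $\kappa\geq7$. Let $J$ be as in Proposition \ref{small} and put $j=\dim J$, so that $b-\rho=j+2$. By {\bf Growth} and \eqref{small1},
\[
\frac{165\,j^2}{35^2}\leq\dim J^2\leq\frac{(j+2)^2-57}{8}.
\]
This implies $19j^2-980j+12985\leq0$. That is impossible, since the discriminant of this polynomial is $-26460$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmForms}]
The ratio
\begin{equation}\label{theta}
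\theta(n,d)=\frac M{N^2}=\prod_{i=1}^{n-1}\frac{i(2d+i)}{(d+i)^2}=\prod_{i=1}^{n-1}\Big(1-\frac{d^2}{(d+i)^2}\Big)
\end{equation}
is a decreasing function of both $n$ and $d$. The three numbers
\[
\theta(4,5)=\frac{286}{56^2},\qquad\theta(5,4)=\frac{495}{70^2},\qquad\theta(8,3)=\frac{1716}{120^2}
\]
are smaller than $1/8$. Theorem \ref{mainthm} therefore gives the result when $n\geq4$ and $d\geq5$, when $n\geq5$ and $d=4$, and when $n\geq8$ and $d=3$. The remaining cases are Lemmas \ref{binary}, \ref{ternary} and \ref{quartic}.
\end{proof}

When there are enough generators, this determines the whole Hilbert function of the algebra.

\begin{corollary}
Let $n$ and $d$ be as in Theorem \ref{ThmForms}, and let $U\subseteq S_d$ be a general subspace of dimension $r$. Then $U^j=S_{jd}$ for all $j\geq2$ if and only if $\binom{r+1}{2}\geq M$.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmForms}, the inequality is equivalent to $U^2=S_{2d}$. This equality implies $US_d=S_{2d}$, hence $US_e=S_{d+e}$ for all $e\geq d$. The statement follows by induction on $j$.
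\end{proof}

\begin{remark}
Applied to monomial subspaces, {\bf Growth} says that any $j$ monomials of degree $d$ have at least $M(j/N)^2$ distinct pairwise products. By passing to leading monomials, it follows that multiplication of forms satisfies {\bf Growth} over every field. Consequently, for $n\geq4$, Theorem \ref{ThmForms} holds over every algebraically closed field of characteristic different from $2$.
\end{remark}

\section{Extreme points of Gram spectrahedra}\label{gram}

To obtain an open set of forms in Theorem \ref{ThmGram}, we need the ideal generated by $U$ to contain $S_{2d}$. This is another consequence of {\bf Growth}.

\begin{lemma}\label{generate}
If $r\geq2M/N$, then general forms $f_1,\dots,f_r\in S_d$ satisfy $f_1S_d+\dots+f_rS_d=S_{2d}$.
\end{lemma}

\begin{proof}
Suppose that the sum has codimension $c\geq1$ for general $f_i$. Over a dense open subset of $(S_d)^r$, the tuples $(f_1,\dots,f_r,F)$ with $F\in S_{2d}^*$ and $f_1,\dots,f_r\in J_F$ form a vector bundle of rank $c$. On a dense open subset of this bundle, $F$ has a constant rank $\rho\geq1$. The fibres of the projection of this subset to $S_{2d}^*$ have dimension at most $r(N-\rho)$. Hence the closure of its image has dimension at least $c+r\rho$. For $F$ in the image, Lemma \ref{tangent} and {\bf Growth} give
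\[
c+r\rho\leq M-\dim J_F^2\leq\frac{M\rho(2N-\rho)}{N^2}<\frac{2M}{N}\rho,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGram}]
Let $r\geq2M/N$ satisfy \eqref{Pataki}. Since $M\leq\binom{N+1}{2}$, we have $r\leq N$. By Theorem \ref{ThmForms} and Lemma \ref{generate}, there is a non-empty Zariski open set of tuples in $(S_d)^r$ such that the products $f_if_j$ with $i\leq j$ are linearly independent and $\sum_i f_iS_d=S_{2d}$. Its real points form a non-empty Euclidean open set $\Omega$.

On $\Omega$, the map $(f_1,\dots,f_r)\mapsto f=\sum_if_i^2$ has surjective differential $(g_i)\mapsto2\sum_if_ig_i$. Its image is therefore a non-empty open set of real forms. For each $f$ obtained in this way, the tensor $\vartheta=\sum_if_i\otimes f_i$ is a point of $\Gram(f)$ of rank $r$. Its range is the span $U$ of the $f_i$.

We check that $\vartheta$ is extreme by the usual argument, cf.\ \cite{Sch}. Suppose that $2\vartheta=\vartheta_1+\vartheta_2$ with $\vartheta_1,\vartheta_2\in\Gram(f)$. Since $\vartheta_1$ and $\vartheta_2$ are positive semidefinite, their ranges are contained in $U$. Both multiply to $f$, and $\Sym^2U\to S_{2d}$ is injective, so $\vartheta_1=\vartheta_2$.

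It remains to show that the largest $r$ satisfying \eqref{Pataki} is at least $2M/N$. Since $n,d\geq3$, formula \eqref{theta} gives $M/N^2\leq\theta(3,3)=7/25$. Thus $r^2<2M<(3N/4)^2$. As $N\geq10$, we obtain $N-r>5/2$, that is, $N\geq r+3$. By the maximality of $r$,
\[
M\leq\binom{r+2}{2}-1=\frac{r(r+3)}{2}\leq\frac{rN}{2}.\qedhere
\]
\end{proof}

\end{document}
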